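\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ty}[1]{\text{\textcircled{\scriptsize #1}}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rational angles in plane lattices via Kronecker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dvornicich, Lombardo, Veneziano and Zannier classified plane lattices by the angles in them that are rational multiples of $\pi$. Their proof depends on extensive machine computation. We prove the whole classification by hand, including the determination of the rational points on the curves of higher genus.
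\end{abstract}

\maketitle

Call an angle between two vectors of a plane lattice \emph{rational} if it is a rational multiple of $\pi$. Two such angles can be prescribed at will, but a third imposes strong arithmetic conditions on the lattice. The problem of listing all the possibilities was posed in \cite{DVZ} and solved in \cite{DLVZ}. Here we give a simpler proof of the answer, which uses no result of either paper.

\subsection*{The earlier proof}
In \cite{DVZ} three angles are encoded by an equation with 27 terms in three roots of unity and four rational unknowns. The theory of Mann \cite{Mann} and of Conway and Jones \cite{CJ} bounds the orders of these roots outside certain families, which are treated separately. In \cite{DLVZ} the bound is lowered by a search through more than eight million sets of monomials, and then by computing with systems of Galois conjugate equations. The remaining orders, up to 144, are enumerated. Finally, the rational points on several curves of genus 3 and 5 are found with MAGMA.

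\subsection*{About the present paper}
Three changes remove the need for a machine.

\emph{First}, we regard an angle as a unit vector in a rational quadratic space of dimension three. The cotangent of the angle is then a linear function of the vector.

\emph{Second}, we do not solve the equation with 27 terms. If the sides of two rational angles form irrational angles with each other, Kronecker's theorem provides a prime $p$ that detects this. Modulo that prime, two of the three roots of unity are related by a M\"obius transformation, and this relation can be solved directly. The same argument covers adjacent and non-adjacent angles, and bounded and unbounded orders.

\emph{Third}, the lattices that remain depend on a single parameter, and each angle imposes one condition of the form ``a quadratic polynomial is a square''. Only three systems of such conditions are delicate. One descent over $\Q(\sqrt5)$ and a computation modulo 9 settle them.

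\subsection*{Sources of the methods}
The description of pairs of lines by binary forms of discriminant one is classical. Forst, Fukshansky and Knight \cite{FFK} use it to study arbitrary lattice angles, together with the invariant called $\dim W$ below. Lemma~\ref{split} is Mann's argument read modulo $p$; see \cite{DZ} for vanishing sums modulo a prime. Galois conjugation of solutions is also a main tool of \cite{DLVZ}. Section~\ref{points} uses the elliptic Chabauty method of Flynn and Wetherell \cite{FW} and Bruin \cite{Bruin}, where \cite{DLVZ} applies Chabauty's method to curves of genus two.

Besides textbook material we quote two things: the theorem of Chowla and Okada on cotangents (Section~\ref{linear}), and the rational points of four elliptic curves in Cremona's tables (Section~\ref{quartic}).

\section{Notation and conventions}

\subsection{Spaces and angles}
We keep the terminology of \cite{DVZ}. A \emph{space} $V$ is the $\Q$-span of a lattice in $\C$. Two spaces are \emph{equivalent} if a map $z\mapsto\lambda z$ or $z\mapsto\lambda\bar z$ carries one onto the other. A space is \emph{CM} if it is equivalent to an imaginary quadratic field.

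A \emph{line} is a one-dimensional subspace of $V$. From now on an \emph{angle} is a pair of distinct lines, its \emph{sides}, whose amplitude $\theta$ lies in $\pi\Q$. Its \emph{squared amplitude} is the root of unity $x=e^{2i\theta}$, and its \emph{order} is the order of $x$. Exchanging the sides inverts $x$, and does not count as a new angle. Angles with a common side are \emph{adjacent}.

A \emph{rational $n$-tuple} is a set of $n$ lines any two of which form an angle. Maximal tuples are disjoint, and the \emph{exact type} of $V$ lists their sizes. Thus exact type $2\ty3$ means two triples and no further angle.

We write $\mu_n$ for the group of $n$-th roots of unity, $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$. An angle is \emph{special} if its order is 3, 4 or 6. Two angles, or their squared amplitudes, form a \emph{quartic pair} if both lie in $\mu_8$, both in $\mu_{10}$, or both in $\mu_{12}$.

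\subsection{Angles as vectors}\label{vectors}
Let $L$ be the space of endomorphisms of $V$ of trace zero, with the form $\ip{a,b}=\frac12\operatorname{tr}(ab)$. It has signature $(2,1)$ and determinant $-1$ modulo squares. Its vectors of norm 1 are the involutions. They correspond to ordered pairs of distinct lines, namely the eigenlines for $-1$ and $+1$, and we identify an angle with its vector $\pm q$.

Let $J\in L\otimes\R$ be multiplication by $i$ on $V\otimes\R=\C$, and put $w=iJ\in L\otimes\C$. Then $\ip{J,J}=-1$ and $\ip{w,w}=1$. Computing with the lines $\R$ and $\R e^{i\theta}$ gives
\begin{equation}\label{cot}
t(q):=\ip{J,q}=\cot\theta,\qquad \ip{w,q}=i\cot\theta=s(x),\qquad\text{where } s(x)=\frac{1+x}{1-x}.
\end{equation}
Every isometry of $L$ is, up to sign, conjugation by an automorphism of $V$. So $V$ is determined up to equivalence by the pair $(L,J)$ up to isometry.

Two distinct angles are adjacent exactly when $\ip{q_1,q_2}=\pm1$, that is, when they span a degenerate plane. All angles in that plane then share the common side. The angles of a triple, oriented cyclically, have pairwise products $-1$. They form a basis of $L$, and their cotangents satisfy $t_1t_2+t_2t_3+t_3t_1=1$.

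Put $W=t(L)\subset\R$. Then $\dim_\Q W=1$ exactly when $V$ is CM. If $\dim W=2$, let $e$ span $\ker t$. It anticommutes with $J$, so it is a dilated reflection of $\C$ which preserves $V$. We call it the \emph{mirror}. It acts on angles as the reflection $R$ of $L$ in $e^\perp$. If $q$ is an angle, the only angles with the same cotangent are $q$ and $Rq$, because a line in the direction $e$ meets the unit quadric at most twice. We have $Rq=q$ exactly when $e$ exchanges the sides of $q$. There is at most one right angle.

\subsection{The classification}
We need two constructions. First, let $\theta_1,\theta_2\in\pi\Q\setminus\pi\Z$, $t_j=\cot\theta_j$ and $g\in\Q\setminus\{\pm1\}$. Choose unit vectors $q_1,q_2\in L$ with $\ip{q_1,q_2}=g$. The Gram determinant of $q_1,q_2,J$ shows that a real $J$ of norm $-1$ with $\ip{J,q_j}=t_j$ exists if and only if
\begin{equation}\label{real}
m^2:=t_1^2+t_2^2-2gt_1t_2+1-g^2\ge0 .
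\end{equation}
Here $\pm m$ is the determinant of $q_1,q_2,J$ in a rational basis of Gram determinant $-1$. The two choices of $J$ differ by a rational reflection, so they define a single space $V(\theta_1,\theta_2;g)$ up to equivalence.

Second, let $N\in\{8,10,12\}$. Let $'$ be the automorphism of $\Q(\zeta_N)$ that sends $\zeta_5$ to $\zeta_5^2$ if $N=10$, and the non-trivial automorphism fixing $i$ otherwise. If $V$ is not CM and $w\in L\otimes\Q(\zeta_N)$, we put $h=\ip{w,w'}$ and write $V=V_N(h)$.

A space is \emph{superrectangular} if it is equivalent to $\ip{1,i\tan\theta}_\Q$ for some $\theta\in\pi\Q$. The CM spaces are described in Section~\ref{rect}.

\begin{theorem}\label{main}
Let $V$ be a space with at least three angles, which is neither CM nor of exact type $\ty3$. Then $V$ is equivalent to one of the following.
\begin{enumerate}
\item A superrectangular space. Its exact type is $\ty4$.
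\item A space $V_N(h)$. Its exact type is given by Theorem~\ref{mainq}.
\item $V(\frac\pi2,\theta;g)$ with $g\ne0$. Its exact type is $3\ty2$, unless it falls under (1), (2) or (4).
\item $V(\frac\pi6,\frac\pi3;g)$ with $16-3(g+1)^2$ positive and not a square. Its exact type is $3\ty2$ if $g=\frac13$, is $5\ty2$ if $10-6g$ is a square, and is $4\ty2$ otherwise.
\item $V(\frac\pi{10},\frac{3\pi}{10};-5)$. Its exact type is $3\ty2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainq}
The parameter $h$ determines $V_N(h)$ up to equivalence, and $|h|>1$. It is rational for $N=8,12$, and $h=X\sqrt5$ with $X\in\Q$ for $N=10$. Consider the following table, where a row is said to \emph{hold} if $\Phi_\theta\in d\,\Q^2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c||c|c||c|c|}
\hline
\multicolumn{2}{|c||}{N=8,\ d=2}&\multicolumn{2}{c||}{N=10,\ d=1}&\multicolumn{2}{c|}{N=12,\ d=3}\\ \hline
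\theta&\Phi_\theta&\theta&\Phi_\theta&\theta&\Phi_\theta\\ \hline
\frac\pi8,\frac{3\pi}8&h^2-2h-7&\frac\pi{10}&5X^2-10X-11&\frac\pi{12},\frac{5\pi}{12}&(h+5)(h-3)\\
\frac\pi4&(h+3)(h-1)&\frac\pi5&(X+1)(5X-3)&\frac\pi6&(h+1)(h-7)\\
\frac\pi2&h^2-1&\frac{3\pi}{10}&5X^2+10X-11&\frac\pi4&(h+3)(h-1)\\
&&\frac{2\pi}5&(X-1)(5X+3)&\frac\pi3&(h+1)(h-\frac53)\\
&&\frac\pi2&5X^2-1&\frac\pi2&h^2-1\\ \hline
\end{array}
\]
\begin{enumerate}
\item The space $V_N(h)$ has an angle of amplitude $\theta$ if and only if $\theta$ appears in a row that holds. There is then one such angle if $\Phi_\theta=0$ or $\theta=\frac\pi2$, and two otherwise. Every $h$ as above for which some row holds comes from a space.
\item The following \emph{exceptional} parameters give the indicated exact types.
\[
\begin{array}{|l|c|c|c|}
\hline
&N=8&N=10&N=12\\ \hline
\ty4\text{, superrectangular}&h=-3&X=\pm1&h=7\\
\ty4\text{, dodecagonal}&&&h=3,\ -5\\
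2\ty3&h=5&X=\pm3&h=-9\\ \hline
\end{array}
\]
\item For every other parameter, no two angles are adjacent and at most two rows hold. So the exact type is $k\ty2$, where $k\le6$ is given by (1). For $N=10$ the rows $\frac\pi5$ and $\frac{2\pi}5$ do not both hold. For $N=12$ the only possible pairs of rows are $\{\frac\pi{12},\frac\pi3\}$, $\{\frac\pi{12},\frac\pi2\}$, $\{\frac\pi4,\frac\pi6\}$, $\{\frac\pi4,\frac\pi3\}$ and $\{\frac\pi6,\frac\pi2\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the classification of \cite[\S\S3, 5--7]{DLVZ} in different coordinates, with the families grouped differently. The condition $ab\ne cd$ there says that three angles are linearly independent in $L$. So the restriction of the common order to $\{5,8,10,12\}$, for non-CM spaces with three such angles pairwise non-adjacent, follows from Proposition~\ref{span}. The two spaces found there for case (5) are complex conjugate, and count once here. Each pair of rows in Theorem~\ref{mainq} defines a curve of genus at most one, and these are the rational and elliptic families. Mordell--Weil generators for them are listed in \cite{DLVZ}; we neither use nor recompute those.
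\end{remark}

\subsection{Outline of the proof}
After the preliminaries of Section~\ref{rect}, Section~\ref{linear} treats linearly dependent angles. Sections~\ref{modp} and~\ref{kron} contain the main argument, and Section~\ref{proof} deduces Theorem~\ref{main} from it. Theorem~\ref{mainq} is proved independently of that argument, in Sections~\ref{quartic} and~\ref{points}.

\section{CM spaces and superrectangular spaces}\label{rect}

Let $V$ be an imaginary quadratic field. By Hilbert's Theorem 90, $v\mapsto v/\bar v$ identifies its lines with its elements of norm one. The maximal tuples are the cosets of the group of roots of unity. So the exact type is $\infty\ty6$ for $\Q(\omega)$, $\infty\ty4$ for $\Q(i)$, and $\infty\ty2$ otherwise.

The space $\ip{1,i\tan\theta}_\Q$ contains the quadruple $1,\ i\tan\theta,\ 1\pm i\tan\theta$. Up to sign, its six angles have cotangents
\begin{equation}\label{six}
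\cot\theta,\quad\cot\theta,\quad\tan\theta,\quad\tan\theta,\quad\cot2\theta,\quad0 .
\end{equation}
Here $W=\ip{\cot\theta,\tan\theta}_\Q$. If the space is not CM, the last two angles are their own mirror images.

A triple gives the sides of a triangle with vertices in $V$, and the shape of this triangle determines $V$. If it is right-angled or isosceles, $V$ is superrectangular.

\section{Linearly dependent angles}\label{linear}

For a cyclotomic field $k$, let $k^-$ be its subspace of purely imaginary elements. The theorem of Chowla and Okada \cite{Okada} states that, for $n>2$, the numbers $\cot(\pi a/n)$ with $0<a<n/2$ and $(a,n)=1$ are linearly independent over $\Q$. Equivalently, the numbers $s(\xi)$, with $\xi$ of order $n$ taken up to inversion, form a basis of $\Q(\zeta_n)^-$. We also use $\Q(s(\xi))=\Q(\xi)$ and
\begin{equation}\label{dist}
s(1/\xi)=-s(\xi),\qquad s(\xi)+s(-\xi)=2s(\xi^2),\qquad s(\xi)+s(\omega\xi)+s(\omega^2\xi)=3s(\xi^3).
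\end{equation}

\begin{lemma}\label{cotrel}
Let $x,y,z\ne\pm1$ be roots of unity.
\begin{enumerate}
\item If $s(x)$ and $s(y)$ are proportional over $\Q$, then $y=x^{\pm1}$ or $x,y\in\mu_6$.
\item Suppose $s(x),s(y),s(z)$ are pairwise non-proportional and linearly dependent. Then $x,y,z$ all lie in $\mu_{10}$, or all lie in $\mu_{12}$, or they are $\xi,-\xi,\xi^2$ up to permutation and inversions.
\end{enumerate}
\end{lemma}

\begin{proof}
Two roots that generate the same field have equal orders, or orders $n$ and $2n$ with $n$ odd. In the basis of order $n$, a root $-\xi$ of order $2n$ has $s(-\xi)=2s(\xi^2)-s(\xi)$. The support $\{\xi,\xi^2\}$ has two elements unless $n=3$. This gives (1).

For (2), let $K=\Q(x)$ have the largest degree $\nu$ among the three fields. Suppose first that neither $\Q(y)$ nor $\Q(z)$ equals $K$. Taking traces gives $s(x)\in k_1^-+k_2^-$, where $k_1=K\cap\Q(y)$ and $k_2=K\cap\Q(z)$ are proper cyclotomic subfields. The conjugates of $s(x)$ span $K^-$. Counting dimensions, both $k_j$ have degree $\nu/2$ and $k_1\cap k_2$ is real, hence equal to $\Q$. So $(\nu/2)^2\le\nu$, and the $k_j$ are $\Q(i)$ and $\Q(\omega)$. Thus $K=\Q(\zeta_{12})$. The one of $\Q(y),\Q(z)$ that contains $\omega$ has degree at most 4 and lies in $K$. By the relation, so does the other.

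We may therefore assume $\Q(y)=K$. Then $\Q(z)\subseteq K$.

\emph{Case $\Q(z)=K$.} The three orders are not all equal, so they are $n$ and $2n$ with $n\ge5$ odd. If exactly one is $2n$, we get $\xi,-\xi,\xi^2$. If two are $2n$, their supports must coincide. This gives $\xi^4=\xi^{\pm1}$, so $n=5$. In both cases, the two roots of equal order appear in the relation with coefficients in the ratio $\pm2^{\pm1}$.

\emph{Case $\Q(z)\ne K$.} The group $H=\operatorname{Gal}(K/\Q(z))$ does not contain complex conjugation, so it permutes the basis freely up to sign. The absolute values of the coordinates of $s(z)$ are constant on its orbits.

Suppose $x$ has odd order $n$ and $y=-\xi$ has order $2n$. Then $s(z)=as(x)+2bs(\xi^2)-bs(\xi)$. A support of three elements would be a single orbit, which is impossible as $|2b|\ne|b|$. So $\{\xi,\xi^2\}$ is an orbit, and an involution sends $\xi$ to $\xi^{\pm2}$. This forces $n=3$, which is excluded.

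Hence $x$ and $y$ have the same order, $H=\{1,\sigma\}$, $y=\sigma x^{\pm1}$, and $s(z)$ is proportional to $s(x)+s(\sigma x)$. Since $\Q(z)$ is a cyclotomic subfield of index two, there are two possibilities.
\begin{itemize}
\item $\sigma x=-x$. Then $s(z)$ is proportional to $s(x^2)$, and (1) concludes.
\item $x=\omega^{\pm1}\xi$ and $\sigma x=\omega^{\mp1}\xi$, where $\xi$ has order prime to 3 and $\Q(\xi)=\Q(z)$. Then $s(z)$ is proportional to $3s(\xi^3)-s(\xi)$. Unless $\xi=\pm i$, this contradicts the ratio $\pm2^{\pm1}$ found in the previous case. If $\xi=\pm i$, all three roots lie in $\mu_{12}$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{dep}
Consider three distinct, linearly dependent angles in a space $V$ that is not CM.
\begin{enumerate}
\item If they share a side, then $V$ is superrectangular, or their squared amplitudes all lie in $\mu_{10}$ or all in $\mu_{12}$.
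\item If not, then either their cotangents are proportional, or their amplitudes are $\frac\pi{10},\frac{3\pi}{10},\frac{2\pi}5$ and $V$ is equivalent to $V(\frac\pi{10},\frac{3\pi}{10};-5)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Orient the angles away from the common side. Their vectors are collinear points of $L$, so their cotangents are distinct and satisfy a relation whose coefficients sum to zero. If one cotangent is zero, or two are opposite, $V$ is superrectangular. If two are proportional in another way, Lemma~\ref{cotrel} gives a triple with all cotangents in $\sqrt3\,\Q$, and $V$ is CM.

Otherwise part (2) of that lemma applies. In its last case, the zero sum of the coefficients forces the oriented squared amplitudes to be $\xi,-\xi,\xi^2$ or their three inverses. The quadruple then contains a right angle, and $V$ is superrectangular.

(2) Write $q_3=aq_1+bq_2$. Then $g=\ip{q_1,q_2}=(1-a^2-b^2)/2ab$, and $g\ne\pm1$. If the cotangents are not all proportional, they are non-zero and pairwise non-proportional, so Lemma~\ref{cotrel} lists them. The relations
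\[
2\cot2\theta=\cot\theta-\tan\theta,\qquad 2\pm\sqrt3=2\cdot1\pm\sqrt3=2\cdot1\pm3\cdot\tfrac1{\sqrt3}
\]
give $g=\pm1$. Four relations remain:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
\theta_1,\theta_2&t_3&g&m^2\\ \hline
\frac\pi{10},\frac{3\pi}{10}&\cot\frac\pi5=(2t_1+t_2)/5&5&-14-10\sqrt5\\
\frac\pi{10},\frac{3\pi}{10}&\cot\frac{2\pi}5=(t_1-2t_2)/5&-5&-14+10\sqrt5\\
\frac\pi{12},\frac{5\pi}{12}&\cot\frac\pi4=(t_1+t_2)/4&7&-48\\
\frac\pi{12},\frac{5\pi}{12}&\cot\frac\pi3=(t_1-t_2)/6&-17&-240\\ \hline
\end{array}
\]
Only the second satisfies \eqref{real}.
\end{proof}

\section{A M\"obius relation modulo \texorpdfstring{$p$}{p}}\label{modp}

In this section $p$ is an odd prime not dividing $n$. We write $[\xi]=\xi+\xi^{-1}$.

\begin{lemma}\label{split}
Let $\sum c_j\xi_j=0$ in $\Z[\zeta_n]/p$, with $c_j\in\F_p$ and $\xi_j\in\mu_n$. Let $\ell$ be a prime dividing $n$, and sort the terms into $\ell$ classes according to $\xi_j^{n/\ell}$.

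If $\ell^2\mid n$, every class sums to zero. If $\ell^2\nmid n$, the $\ell$ class sums become equal when each $\xi_j$ is replaced by its prime-to-$\ell$ part $\xi_j'$. In particular they all vanish if one class is empty.

In a relation with exactly two non-zero terms, the ratio of the roots is $\pm1$. With exactly three, the ratios lie in $\mu_6$.
\end{lemma}

\begin{proof}
As a module over $\Z[\zeta_{n/\ell}]$, the ring $\Z[\zeta_n]$ has basis $1,\zeta_n,\dots,\zeta_n^{\ell-1}$ in the first case. In the second it is generated by the powers of $\zeta_\ell$, subject only to their sum being zero. For the last assertions, divide by one root and let $n$ be the common order of the ratios. Any prime dividing $n$ leaves some term alone in its class, so the class sums cannot all vanish.
\end{proof}

\begin{proposition}\label{mob}
Let $x,y\in\overline\F_p^{\,*}\setminus\{1\}$ have common order $n$, and let
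\begin{equation}\label{M}
M(T)=\frac{1+b(T-1)}{1+a(T-1)},\qquad a\ne b\in\F_p .
\end{equation}
Suppose that for every $j$ prime to $n$ we have $y^j=M(x^j)$ or $y^{-j}=M(x^{-j})$. Then one of the following holds:
\begin{enumerate}
\item $y=x^{\pm1}$;
\item $n$ divides $8$, $10$ or $12$;
\item $(n,p)$ is $(18,19)$ or $(30,11)$, and $a,b\notin\{0,1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $y\ne x^{\pm1}$. Multiply $axy+(1-a)y-bx-(1-b)$ by the same expression in $1/x,1/y$. The product vanishes at all $(x^j,y^j)$. Lifting $x,y$ to $\mu_n$, we obtain in $\Z[\zeta_n]/p$
\begin{equation}\label{nine}
A[xy]+B[x/y]+C[x]+D[y]+E=0 .
\end{equation}
Here $A=a(1-b)$, $B=b(1-a)$, $C=-a(1-a)-b(1-b)$ and $D=1-A-B$. Moreover
\begin{equation}\label{constr}
E=-2(A+B+C+D),\qquad (A+B+C)(A+B+D)=(A-B)^2\ne0 .
\end{equation}
These conditions are homogeneous, so we may rescale the coefficients. We may also invert $x$ or $y$, or exchange them.

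By \eqref{constr}, neither $(C,E)$ nor $(D,E)$ is $(0,0)$. Nor is $(C,D)$: that would force $AB=0$, and then $[xy]=2$ or $[x/y]=2$. The condition $a,b\notin\{0,1\}$ is the same as $AB\ne0$. Finally, each $x^j$ allows at most two values of $y^j$, and conversely. So an odd prime power $\ge5$ that divides $n$ divides the orders of both $x$ and $y$.

\emph{Step 1: $y$ is $-x$, $x^2$ or $-x^2$.} Now \eqref{nine} is a polynomial equation for $[x]$, satisfied by all its conjugates.

For $y=-x$ it is $-A[x^2]+(C-D)[x]+E-2B=0$. It is non-trivial, since otherwise \eqref{constr} gives $A+B+C=0$. For $y=x^2$ it is non-trivial because $(D,E)\ne(0,0)$, has degree at most 3, and has the extra root $[x]=2$. In both cases $[x]$ has at most two conjugates, and (2) holds.

For $y=-x^2$ it is the non-trivial equation $-A[x^3]-D[x^2]+(C-B)[x]+E=0$. Either (2) holds, or $x$ has order $7,14,9$ or $18$ and this is the minimal polynomial of $[x]$. In that case normalise $E=1$. The first equation of \eqref{constr} determines the coefficients, and the second restricts $p$:
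\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
\text{order of }x&\text{minimal polynomial}&(A,B,C,D)&p\text{ divides}\\ \hline
7&[x^3]+[x^2]+[x]+1&(-1,\frac14,\frac54,-1)&39\\
14&-[x^3]+[x^2]-[x]+1&(1,\frac14,-\frac34,-1)&7\\
9&[x^3]+1&(-1,\frac14,\frac14,0)&19\\
18&-[x^3]+1&(1,-\frac34,-\frac34,0)&51\\ \hline
\end{array}
\]
If $-1$ were a power of $p$ modulo $n$, Frobenius would show that all six conjugates of $x$ solve $M(T)=-T^2$. This equation has degree at most 3. So only $(n,p)=(18,19)$ is left, and there $AB\ne0$.

From now on we exclude the cases of Step 1 and their images under the symmetries.

\emph{Step 2: a prime $\ell\ge5$ divides $n$.} Let $x,y$ lie in the classes $i,j\in\Z/\ell$, both non-zero. The terms of \eqref{nine} lie in the classes $0,\pm i,\pm j,\pm(i+j),\pm(i-j)$. If these are distinct, then $\ell\ge11$ and all coefficients vanish, which is impossible. Up to symmetry we are left with $j=i$ and $j=2i$.

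Let $j=i$. The classes $0,i,2i$ have sums
\[
E+B[x/y],\qquad Cx+Dy,\qquad Axy .
\]
They cannot vanish, as $Cx+Dy=0$ gives $y=\pm x$. So $\ell=5$, $25\nmid n$, $A\ne0$, $x'y'=\pm1$ and $Cx'+Dy'=Ax'y'$. Thus $x',y'\in\mu_6$, and either $n\mid10$, or $n\in\{15,30\}$ and we may take $x'=e_1\omega$, $y'=e_2\omega^2$ with $e_k=\pm1$. Normalising the common class sum to 1 gives
\[
A=e_1e_2,\qquad C=-e_1,\qquad D=-e_2,\qquad E=1+e_1e_2B .
\]
If $e_1=e_2=1$, then \eqref{constr} gives $3B=1=2B$, which is absurd. If $e_1\ne e_2$, it gives $B=1$ and $p=5$, but $p\nmid n$. If $e_1=e_2=-1$, it gives $3B=-7$ and $6B=-3$. Then $(n,p)=(30,11)$ and $AB\ne0$.

Let $j=2i$. The classes $0$ and $i$ have sums $E$ and $Cx+By/x$. If they vanish, then $C\ne0$ and $y=\pm x^2$. So $E\ne0$, $\ell\le7$ and $\ell^2\nmid n$. If $\ell=7$, then $Dy'=Ax'y'=E$, and again $y=\pm x^2$. If $\ell=5$, then
\[
Cx'+By'/x'=E=Dy'+A/(x'y').
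\]
In each of these two relations, either all monomials with non-zero coefficient are $\pm1$, or the monomials are $\pm\omega$ and $\pm\omega^2$ and both coefficients are $\pm E$.

Suppose the first relation is of the second kind. Then $y'=\pm1$ and $x'\ne\pm1$, so $A=0$ and $B,C,D=\pm E$. Now \eqref{constr} reads $(B+C)(B+D)=B^2$, and the left side is $0$ or $4B^2$. This is impossible, since $3\mid n$ and so $p\ne3$. The second relation is treated in the same way, with $x'=\pm1$ and $B=0$. So both are of the first kind. As $(C,D)\ne(0,0)$, this gives $x',y'=\pm1$ and $n\mid10$.

\emph{Step 3: $n=2^\alpha3^\beta$ does not divide $12$.} Suppose $9\mid n$. We may assume $x,y$ lie in the same class for $\ell=3$, and then $Cx+Dy+A/(xy)=0$. A relation with two terms is a case of Step 1 or has $y=x$. With three terms, $x/y$ and $x^2y$ lie in $\mu_6$, so $n\mid18$. This is again covered by Step 1, because $(\Z/9)^*=\{\pm1,\pm2,\pm2^{-1}\}$.

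Suppose $8\mid n$ and take $\ell=2$. If only $x$ is in the odd class, then $D[y]+E=0$ with $D\ne0$. So $y$ has at most two conjugates, $\varphi(n)\le4$, and $n=8$. If both are in the odd class, then $C+Cx^2+Dxy+Dx/y=0$. Apply Lemma~\ref{split} again, in $\mu_{n/2}$. It gives $C+Dxy=0$ or $C+Dx/y=0$, so $y=\pm x^{\pm1}$, which was excluded.
\end{proof}

\section{The Kronecker argument}\label{kron}

\subsection{Levels}
In this section the angles of $V$ span $L$. By \eqref{cot}, $w$ is defined over the cyclotomic field $K$ generated by the squared amplitudes of any three independent angles. Write $V=\ip{1,\tau}_\Q$. Label the line $\Q(\tau-P)$ by $P\in\Q$ and the line $\Q$ by $\infty$, and put
\[
u(P)=\frac{\tau-P}{\bar\tau-P},\qquad u(\infty)=1,\qquad\text{so that}\qquad P=\bar\tau+\frac{\tau-\bar\tau}{1-u(P)} .
\]
The eigenlines of $w$ are defined over $K$, so $\tau,\bar\tau\in K$. The angle $(P,P')$ has squared amplitude $u(P')/u(P)$. Hence $K=\Q(\tau,\bar\tau)$, and $K$ contains all squared amplitudes. By a change of basis we may give any three lines the labels $\infty,0,1$; this multiplies $u$ by a constant.

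For any two distinct angles, with squared amplitudes $x$ and $y$, we have
\begin{equation}\label{deg2}
[K:\Q(x,y)]\le2,\qquad\text{and $K=\Q(x,y)$ if the angles are adjacent.}
\end{equation}
Indeed, if the first angle is $(\infty,0)$, then $\bar\tau=\tau/x$. The second gives a non-trivial equation for $\tau$ of degree at most two, which is linear when one of its sides is $\infty$.

Let $\iota:K\to\overline\Q_p$ be an embedding, and let $v$ be the valuation with $v(p)=1$. The \emph{level} of a line $P$ is $v(\iota u(P))$. Since $K$ is abelian, all conjugates of $u(P)$ have absolute value 1. Kronecker's theorem therefore gives the basic principle:
\begin{quote}
\emph{Two lines form a rational angle if and only if they have the same level for all $p$ and all $\iota$.}
\end{quote}
In particular every angle has a level. We drop $\iota$ from the notation, and write $O(p^\kappa)$ for an element of valuation at least $\kappa$.

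Put $\delta(x)=v(1-x)$. This is $1/\varphi(p^k)$ if $x$ has order $p^k$, and zero otherwise. For an angle that is not right it is at most $\frac12$, and at most $\frac14$ unless the order is 3 or 4.

Consider angles $(P_1,P_1')$ and $(P_2,P_2')$ with squared amplitudes $x,y$ and product $g$. Put $\gamma=u(P_1)/u(P_2)$. The cross-ratio
\[
\lambda=\frac{(P_1-P_2)(P_1'-P_2')}{(P_1-P_1')(P_2-P_2')}=\frac{1-g}2
\]
is unchanged by $u$, so $\lambda(1-x)(1-y)=x\gamma+y/\gamma-x-y$. Hence the distance between the two levels is
\begin{equation}\label{gap}
|v(\gamma)|=\max\{0,\,-v(\lambda)-\delta(x)-\delta(y)\}.
\end{equation}
This depends only on $p$, not on $\iota$. If it is positive, adding $\delta(x)+\delta(y)$ gives a positive integer.

We say that $p$ \emph{separates} three angles if their levels are not all equal. By \eqref{gap}, the differences of their levels are independent of $\iota$ up to a common sign. Complex conjugation changes that sign, because $\bar u=1/u$. So $K$ has more than one prime above $p$. After fixing one sign, we call the corresponding embeddings \emph{positive}. Exactly one of $\iota,\bar\iota$ is positive.

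\subsection{Separating primes}

\begin{proposition}\label{sep}
Let $p$ separate three independent angles, none of them right. Their squared amplitudes can be labelled $x,y,z$ so that one of the following holds, where $n$ is the common order of $x$ and $y$.
\begin{enumerate}
\item[(a)] The level of $z$ lies strictly between the other two, $p$ is odd and $z$ is special. Moreover $x$ or $y$ is special, or $y=x^{\pm1}$, or $x,y$ is a quartic pair.
\item[(b)] The angles $x$ and $y$ have the same level. Moreover $y=x^{\pm1}$, or $p$ is odd and $x,y$ is a quartic pair, or we are in one of the \emph{sporadic} cases:
\begin{itemize}
\item $(n,p)=(18,19)$ or $(30,11)$, and the two angles are not adjacent;
\item $(n,p)=(24,3)$, and $z$ has order 3.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 and 2 we either reach the conclusion, or show that $p$ is odd and prove the following.
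\begin{itemize}
\item[$(*)$] There are $a,b\in\Z_p$, distinct modulo $p$, such that $y=M(x)+O(p^{1-\delta(z)})$ for every positive embedding. Here $M$ is given by \eqref{M} and its denominator is a unit. If $\{a,b\}\equiv\{0,1\}$ modulo $p$, then $y=x^{\pm1}$.
\end{itemize}

\emph{Step 1: $x$ and $y$ have the same level.} By \eqref{gap}, $\delta(x)-\delta(y)$ is an integer, hence zero. Give one side of the angle $z$ the label $\infty$, and let the other two angles be $(0,1)$ and $(a,b)$. Call an embedding positive if their common level $\Delta$ is positive. Then $\Delta+\delta(x)\ge1-\delta(z)$.

For $P,\tilde P\in\{0,1,a,b\}$ we have $P-\tilde P=(\tau-\bar\tau)(u(P)-u(\tilde P))(1+O(p^\Delta))$. Taking quotients gives
\begin{equation}\label{lin}
\frac{u(P)}{u(0)}=1+(x-1)P\,(1+O(p^\Delta)),\qquad
\frac{u(P)}{u(1)}=1+(1-x^{-1})(P-1)(1+O(p^\Delta)).
\end{equation}
The left sides are units and $\delta(x)<1$, so $a,b\in\Z_p$. The first formula gives the congruence in $(*)$. It also gives $a\not\equiv b$, since $\delta(y)=\delta(x)$.

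Suppose $\{a,b\}\equiv\{0,1\}$. After inverting $y$ if necessary, $a\equiv0$ and $b\equiv1$. By \eqref{lin},
\[
\frac yx=\frac{u(b)/u(1)}{u(a)/u(0)}=1+O(p).
\]
For odd $p$ this gives $y=x$, and $(*)$ is proved.

For $p=2$ we always have $\{a,b\}\equiv\{0,1\}$, and we get $y=\pm x$. If $y=-x$, then \eqref{lin} gives $(x+1)\bigl(\frac a2+\frac{b-1}{2x}\bigr)=1$ in the residue field. This forces $x^2+x+1=0$ there, so $x$ has order $3\cdot2^k$. By \eqref{deg2}, $K\subset\Q(\zeta_{3\cdot2^l})$ for some $l$. That field has only one prime above 2, a contradiction. So (b) holds for $p=2$.

\emph{Step 2: the level of $z$ lies strictly between the other two.} We use the following remark. Let $c\in\Z_p$ with $c\not\equiv0,1$, so that $p$ is odd. Suppose a root of unity $\xi\in K$ is $c+O(p^{1/2})$ for every positive embedding. Then $\xi$ has order $2,3,4$ or $6$. Indeed, its prime-to-$p$ part reduces to $c^{\pm1}$ under every embedding, so it has at most two conjugates. Its $p$-part is $1+O(p^{1/2})$, so it is trivial unless $p=3$ and $\xi$ has order 6.

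Let the angle $z$ be $(\infty,0)$, so that $z=\tau/\bar\tau$. Let the angles $x$ and $y$ be $(P_1,P_1')$ and $(P_2,P_2')$, with levels $\Delta_1>0$ and $-\Delta_2<0$ at the positive embeddings. Then
\[
P_1=\tau+(\tau-\bar\tau)O(p^{\Delta_1}),\qquad P_2=\bar\tau+(\tau-\bar\tau)O(p^{\Delta_2}).
\]
So $P_1/P_2=z+(z-1)O(p^{\min\Delta_j})$. Thus $\delta(z)=v(1-P_1/P_2)$ is an integer, hence zero. It follows that $\Delta_1+\delta(x)\ge1$ and $\Delta_2+\delta(y)\ge1$. By the remark, $p$ is odd and $z$ is special.

If $x$ or $y$ is special, (a) holds. Otherwise $\Delta_1,\Delta_2\ge\frac34$. Then the $p$-part of $z$ is trivial, and $z$ is the same element of $\Z_p$ for all positive embeddings. Put
\[
\tilde x=\frac{\tau-P_1'}{\tau-P_1}=x\,\frac{1-u(P_1)}{1-u(P_1')},\qquad
\tilde y=\frac{\tau-zP_2}{\tau-zP_2'}=\frac{\bar\tau-P_2}{\bar\tau-P_2'}=y\,\frac{1-1/u(P_2')}{1-1/u(P_2)} .
\]
Then $\tilde x=x+O(p)$ and $\tilde y=y+O(p)$. Both $1/(\tilde x-1)$ and $1/(\tilde y-1)$ are affine functions of $\tau$ over $\Q_p$. Hence
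\[
\frac1{\tilde y-1}=\frac{c_1}{\tilde x-1}+c_0,
\]
with $c_0,c_1\in\Q_p$ independent of the positive embedding.

If $v(c_1)>0$, then $c_0$ is a unit and $y=1+1/c_0+O(p^{3/4})$. By the remark $y$ is special, which was excluded. The case $v(c_1)<0$ is symmetric. So $c_1$ is a unit, $c_0\in\Z_p$, and $\tilde y=M(\tilde x)$ with $a=c_0/c_1$ and $b=a+1/c_1$. The numerator and denominator of $M(\tilde x)$ have equal valuations. They are units, since otherwise $\tilde x$ would reduce to 1, where both equal 1. This proves $(*)$ with error $O(p)$, and its last assertion follows because $p$ is odd.

\emph{Step 3: $(*)$ holds and $p\nmid n$.} We may assume $y\ne x^{\pm1}$, so $M(T)\not\equiv T^{\pm1}$ modulo $p$. Proposition~\ref{mob} applies to the reductions of $x$ and $y$. In the situation of Step 1 it gives (b), since $a,b\notin\{0,1\}$ means that the angles are not adjacent.

In the situation of Step 2 we must exclude $p=11$ and $p=19$. There $z\in\Z_p$ is special, so $p\ne11$. If $(n,p)=(18,19)$, then $\Q(z)=\Q(\omega)$, and automorphisms fixing $\omega$ preserve positivity. So $M$ agrees modulo $p$ with $y(T/x)^{\pm1}$ at the three points $\omega^jx$, hence everywhere. As $M(1)=1$, we get $M(T)\equiv T^{\pm1}$, a contradiction.

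\emph{Step 4: $(*)$ holds and $p\mid n$.} Again assume $y\ne x^{\pm1}$. Let $p^k$ be the exact power of $p$ in $n$, and write $x=x'\zeta^\alpha$, $y=y'\zeta^\beta$ with $\zeta$ of order $p^k$ and $x',y'$ of order prime to $p$. By \eqref{deg2}, $p^{k+1}$ does not divide the order of $z$. Put $\nu=(1-\delta(z))\varphi(p^k)$. The ring of integers of $\Q_p^{\mathrm{nr}}(\zeta)$ modulo $(\zeta-1)^\nu$ is $\overline\F_p[T]/(T-1)^\nu$, so
\begin{equation}\label{jet}
M(x'T^\alpha)\equiv y'T^\beta\pmod{(T-1)^\nu}.
\end{equation}
If $\nu\ge2$, both $\alpha$ and $\beta$ are prime to $p$, since $M$ is invertible.

Suppose $p^k\ge5$, so that $\nu\ge3$. Put $Z=T^\alpha$ and choose an integer $c\equiv\beta/\alpha\pmod{p^k}$. The M\"obius map $G(Z)=M(x'Z)/y'$ agrees with $Z^c$ modulo $(Z-1)^\nu$. With $\eta=(Z-1)/(Z+1)$ we have
\[
\frac{Z^c-1}{Z^c+1}=c\eta+\frac{c(1-c^2)}3\eta^3+\cdots,\qquad\text{hence}\qquad\frac{G-1}{G+1}=c\eta .
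\]
If $c\equiv\pm1\pmod p$, then $G=Z^{\pm1}$, and $M(1)=1$ gives $M(T)\equiv T^{\pm1}$, a contradiction. This covers $p=3$, and it covers $\nu\ge4$ by the cubic term.

The only remaining case is $p^k=5$, $c\equiv\pm2$. Then $G$ is defined over $\F_5$, and its zero and its value at 0 lie in $\F_5^*$. Comparing with $M$ gives $x',y'\in\F_5^*$. The equality $M(1)=1$ becomes $\frac{1-y'}{1+y'}=c\,\frac{1-x'}{1+x'}$. Both fractions lie in $\{0,\infty,\pm2\}$, so $x'=y'=\pm1$. Thus $x,y\in\mu_{10}$.

Finally suppose $p^k=3$. This can happen only in Step 1. After inverting $x$ and $y$ as needed, $(a,b)\equiv(0,-1)$, so $M(T)\equiv-1-T$ and $1+x'+y'=0$. If $y'=x'^{\pm1}$, or if one of $x',y'$ is 1, then $x'=y'=1$ and $y=x^{\pm1}$, which was excluded. If $\nu=2$, the linear term of \eqref{jet} gives $x'=\pm y'$, which leads to the same contradiction.

So $\nu=1$ and $z$ has order 3. By Proposition~\ref{mob} applied to $x',y'$, the integer $n/3$ divides 8 or 10. In the second case $K\subseteq\Q(\zeta_{15})$ has only one prime above 3, which is impossible. So $n\mid24$, and (b) holds.
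\end{proof}

\section{Proof of the classification}\label{proof}

\begin{proposition}\label{span}
Suppose that the angles of $V$ span $L$, and that $V$ is neither CM nor of exact type $\ty3$. Then $V$ is superrectangular, or $K=\Q(\zeta_N)$ with $N\in\{8,10,12\}$.
\end{proposition}

If $V$ contains a quadruple, this follows from Proposition~\ref{dep}(1) and \eqref{deg2}. So we assume that it contains none. In particular, two distinct angles that no prime separates are adjacent. We treat the two possible dimensions of $W$ in turn.

\subsection{The case \texorpdfstring{$\dim W=2$}{dim W = 2}}
Choose angles $q_1,q_2$ with independent cotangents $t_1,t_2$ and squared amplitudes $x,y$. Since $J\in e^\perp\otimes\R$, these cotangents determine $J$. Hence $K=\Q(x,y)$, and $\ip{J,J}=-1$ reads $Q(t_1,t_2)=-1$ for a non-degenerate rational binary form $Q$.

If some angle is special, take it as $q_2$. Then $t_2^2\in\Q$, so $t_1/t_2$ is at most quadratic and $[K:\Q]\le4$. Since $V$ is not CM, we are done. So assume that no angle is special.

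If the mirror fixed both $q_1$ and $q_2$, they would have a common bisector, and their sides would form a quadruple. So assume $Rq_1\ne q_1$. Then $q_1,Rq_1,q_2$ are independent. Some prime $p$ separates them, since otherwise they would form an isosceles triple and $V$ would contain a quadruple.

The mirror acts by $u\mapsto c/u$ for a constant $c$. After a shift, $q_j$ and $Rq_j$ therefore have opposite levels $\pm\rho_j$. If $|\rho_1|\ne|\rho_2|$, one of the two angles lies strictly between the other and its mirror image. It is then special by Proposition~\ref{sep}(a), which was excluded. So $q_2$ has the same level as $q_1$ or $Rq_1$, and Proposition~\ref{sep}(b) applies to $x,y$.

If $x,y$ is a quartic pair we are done. Otherwise $(n,p)$ is $(18,19)$ or $(30,11)$, and the two angles of equal level are not adjacent. As $n$ determines $p$, there is no other separating prime. So these two angles have the same level everywhere and are adjacent, a contradiction.

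\subsection{The case \texorpdfstring{$\dim W=3$}{dim W = 3}}
We show that this cannot occur. Here $t$ is injective. So there is no right angle, and distinct angles have non-proportional cotangents.

\begin{lemma}\label{pair}
Take three independent angles that do not form a triple. Either two of them form a quartic pair, or one has order 3 and the other two are adjacent with common order 24.
\end{lemma}

\begin{proof}
Some prime separates them. If there is no quartic pair, every separating prime is sporadic. By \eqref{deg2}, $K$ then has degree at most two over $\Q(\zeta_9)$, $\Q(\zeta_{15})$ or $\Q(\zeta_{24})$, according to the prime. No field has two of these properties, so there is only one separating prime. The two angles of equal level are therefore adjacent, and this leaves only $p=3$.
\end{proof}

Three angles as in the lemma exist, because $V$ is not of exact type $\ty3$. In the second alternative, one of the three angles in the triple of the two adjacent ones has order dividing 12. So in either case $V$ contains a quartic pair $q_1,q_2$, with squared amplitudes $x,y$.

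The numbers $s(x),s(y)$ span $k^-$, where $k=\Q(x,y)$ has degree four. Let $q_3$ be an angle independent of $q_1,q_2$. Its squared amplitude $z$ is not in $k$. By \eqref{deg2}, $K/k$ is quadratic and $q_1,q_2$ are not adjacent. Let $\sigma$ generate $\operatorname{Gal}(K/k)$, and let $S$ be the reflection of $L$ that fixes $q_1$ and $q_2$. The vectors $\sigma w\ne w$ have the same norm and the same products with $q_1,q_2$. So $\sigma w=Sw$, and \emph{$Sq_3$ is an angle of $V$ with squared amplitude $\sigma z$.}

Suppose $Sq_3=-q_3$. Then $q_3$ is orthogonal to $q_1$ and $q_2$, and $\lambda=\frac12$ in \eqref{gap} for both pairs. Since $x$ and $y$ do not both have order 4, the prime 2 separates $q_1,q_2,q_3$. By Proposition~\ref{sep} two of the cotangents agree up to sign, a contradiction.

So $q_3$ and $Sq_3$ are distinct angles. In particular $z$ is not special. Each of $q_1,q_2$ is independent of $q_3,Sq_3$. Otherwise Proposition~\ref{dep} would put $z$ and one of $x,y$ in $\mu_{10}$, and then $z\in k$. At most one of $q_1,q_2$ forms a triple with $q_3,Sq_3$, so we may apply Lemma~\ref{pair} to $q_1,q_3,Sq_3$, say. There are two cases.

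\emph{These three angles contain a quartic pair.} Then $\Q(z)$ has degree four, so $k$ and $\Q(z)$ are $\Q(\zeta_8)$ and $\Q(\zeta_{12})$ in some order. Thus $V$ has an angle of order 8 and two angles of order dividing 12, and $W=\ip{1,\sqrt2,\sqrt3}_\Q$. Take the basis of $L$ on which $t$ has the values $1,\sqrt2,\sqrt3$, and let $n_1,n_2,n_3$ be the norms of its vectors. Since $1,\sqrt2,\sqrt3,\sqrt6$ are independent, $\ip{J,J}=-1$ says that this basis is orthogonal and that
\[
1/n_1+2/n_2+3/n_3=-1 .
\]
The angle of order 8 has cotangent $\pm1\pm\sqrt2$, so $n_1+n_2=1$. Thus $n_1\ne1$, and there is no angle of order 4. The two angles of order dividing 12 are not both in $\mu_6$, so one has cotangent $\pm2\pm\sqrt3$. This gives $4n_1+n_3=1$. Hence $4n_1^3-12n_1^2+n_1+1=0$. This cubic has no root modulo 7, a contradiction.

\emph{The angle $q_1$ has order 3, and $q_3,Sq_3$ are adjacent of order 24.} Then $k=\Q(\zeta_{12})$ and $\sigma z=-z$. So $q_3$ and $Sq_3$ have cotangents $\cot\theta$ and $-\tan\theta$, with sum $2c$, where $c=\cot2\theta\in\{\pm2\pm\sqrt3\}$. Their product $\ip{q_3,Sq_3}$ is $-1$, since the value $+1$ would put a right angle in their triple. The third angle $q$ of the triple, oriented cyclically, has cotangent $1/c$. As $c-1/c=\pm2\sqrt3$, injectivity of $t$ gives
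\[
q_1=\pm\tfrac16\bigl(\tfrac12(q_3+Sq_3)-q\bigr).
\]
The right side has norm $\frac1{12}$, not 1. This contradiction proves Proposition~\ref{span}.\qed

\subsection{Proof of Theorem~\ref{main}}
If the angles span $L$, Proposition~\ref{span} gives case (1) or (2). A superrectangular space with $[K:\Q]=4$ is covered by Theorem~\ref{mainq}. In any other non-CM superrectangular space, every cotangent lies in $\ip{\cot\theta,\tan\theta}_\Q$. By Lemma~\ref{cotrel} it appears in \eqref{six}, up to sign. By \S\ref{vectors} there are no angles beyond those six, so the exact type is $\ty4$.

Suppose now that all angles lie in a plane. No two are adjacent, because a triple spans $L$. By Proposition~\ref{dep}(2), either we are in case (5), or all cotangents are proportional. In the second case $\dim W=2$, and Lemma~\ref{cotrel}(1) leaves two possibilities.
\begin{itemize}
\item Only one amplitude $\theta\ne\frac\pi2$ occurs. The angles are then a right angle and a mirror pair, so we are in case (3), with exact type $3\ty2$.
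\item The amplitudes $\frac\pi6$ and $\frac\pi3$ both occur, so $V=V(\frac\pi6,\frac\pi3;g)$. Here $3m^2=16-3(g+1)^2$ and $W=\ip{\sqrt3,m}_\Q$. So $V$ exists and is not CM exactly under the condition in (4).
\end{itemize}

It remains to find the exact types in (4) and (5). In (4), suppose the angles spanned $L$. A non-CM superrectangular space does not have both $\frac\pi6$ and $\frac\pi3$, so $V$ would be some $V_{12}(h)$. Theorem~\ref{mainq} excludes this pair of rows, as we check in \S\ref{twelve} for all $h$. So all angles lie in the plane of $q_1,q_2$, and have amplitude $\frac\pi6,\frac\pi3$ or $\frac\pi2$. The mirror is $e=q_1-3q_2$, and
\[
\ip{e,e}=10-6g,\qquad\ip{e,q_1}=1-3g,\qquad\ip{e,q_2}=g-3\ne0 .
\]
So $q_2$ differs from its mirror image, $q_1$ does unless $g=\frac13$, and there is a right angle exactly when $10-6g$ is a square.

In (5), $m^2=10\sqrt5-14$ has a negative conjugate. If the angles spanned $L$, then $J$ and $m$ would be totally real. So all angles lie in a plane, and by Proposition~\ref{dep}(2) there are exactly three.\qed

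\section{The spaces \texorpdfstring{$V_N(h)$}{V N(h)}}\label{quartic}

This section and the next prove Theorem~\ref{mainq}.

\subsection{General structure}
Both $-iw$ and $-iw'$ are real vectors of norm $-1$. They are not proportional, since $V$ is not CM. So $h$ is real and $|h|>1$. For $N=8,12$ we have $w''=w$, so $h'=h$. For $N=10$ we have $w''=\bar w=-w$, so $h'=-h$. This gives the stated form of $h$.

Define $f$ by $\ip{f,q}=\det(w,w',q)$, computed in a rational basis of Gram determinant $-1$. Then $f$ is real, is orthogonal to $w$ and $w'$, and has norm $h^2-1$. Also $f'=-f$ for $N=8,12$, and $f'=f$ for $N=10$. So $h$ determines both the Gram matrix of the basis $w,w',f$ and the Galois action on it. It therefore determines $(L,J)$.

Conversely, for any $h$ of the stated form, these data descend to a rational quadratic space of determinant $-1$ modulo squares. If this space represents 1, it is the sum of $\ip1$ and a hyperbolic plane, hence isometric to $L$.

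The map $q\mapsto(\ip{w,q},\ip{f,q})$ is a bijection from $L$ to $\Q(\zeta_N)^-\times\sqrt d\,\Q$. Write $\ip{w,q}=it$ and $\ip{w',q}=it'$. Expanding $q$ in the basis $w,w',f$ shows that $\ip{q,q}=1$ if and only if
\[
\ip{f,q}^2=h^2+2htt'-t^2-t'^2-1 .
\]
For $t=\cot\theta$ the right side is $\Phi_\theta$. For $N=10$ one uses the values $(tt',\,t^2+t'^2)=(\mp\sqrt5,10)$ at $\theta=\frac\pi{10},\frac{3\pi}{10}$, and $(\pm1/\sqrt5,2)$ at $\theta=\frac\pi5,\frac{2\pi}5$. Every squared amplitude lies in $\mu_N$, by \eqref{cot}. The two signs of $\ip{f,q}$ give two angles, unless $\Phi_\theta=0$ or $t=0$. This proves part (1).

We quote the following from Cremona's tables \cite[Table 1]{Cremona}. The curves $y^2=x(x+1)(x+c^2)$ for $c=2,3,4$, of conductors $24,48,15$, each have exactly eight rational points. The curve $y^2=x^3-8x$, of conductor 256, has exactly two. The first three are isomorphic to
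\begin{equation}\label{rank0}
y^2=(j^2-a^2)(j^2-b^2),\qquad(a,b)=(1,3),\ (1,2),\ (3,5).
\end{equation}
So the affine rational points of \eqref{rank0} all have $j\in\{0,\pm a,\pm b\}$.

\subsection{\texorpdfstring{$N=8$}{N=8}}
Suppose all three rows hold. Then $U=(h+3)/(h+1)$ is a square, and $\Phi_{\pi/8}=4(2-U^2)/(U-1)^2$. So $U(4-2U^2)$ is a square, and $x=-2U$ gives a rational point of $y^2=x^3-8x$. Hence $U=0$ and $h=-3$.

\subsection{\texorpdfstring{$N=12$}{N=12}}\label{twelve}
We have the identities
\[
3\Phi_{\pi/3}-\Phi_{\pi/6}=2(h+1)^2,\qquad4\Phi_{\pi/2}-3\Phi_{\pi/3}=(h+1)^2,\qquad2\Phi_{\pi/2}-\Phi_{\pi/4}=(h-1)^2 .
\]
The conics $9a^2-3b^2=2c^2$, $12a^2-9b^2=c^2$ and $6a^2-3b^2=c^2$ have no points over $\Q_3$. So none of the pairs $\{\frac\pi3,\frac\pi6\}$, $\{\frac\pi2,\frac\pi3\}$, $\{\frac\pi2,\frac\pi4\}$ can hold.

Next,
\[
\Phi_{\pi/12}\Phi_{\pi/6}=16(j^2-1)(j^2-9)\ \text{ for }h=2j+1,\qquad
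\Phi_{\pi/12}\Phi_{\pi/4}=16(j^2-1)(j^2-4)\ \text{ for }h=2j-1 .
\]
We use \eqref{rank0}, together with $|h|>1$ and $\Phi_\theta\ge0$. The first pair of rows holds only for $h=7,-5$, and the second only for $h=3,-5$. The five remaining pairs are those listed in the theorem. They form a pentagon, so no three rows hold for any other $h$.

\subsection{\texorpdfstring{$N=10$}{N=10}}
With $j=5X$ we have $25\,\Phi_{\pi/5}\Phi_{2\pi/5}=(j^2-9)(j^2-25)$. By \eqref{rank0} and positivity, these two rows hold together only for $X=\pm1$.

The rows $\frac\pi{10},\frac{3\pi}{10},\frac\pi2$ cannot all hold. Each forces $X$ to be 3-integral, and modulo 3 they exclude $X\equiv1$, $X\equiv-1$ and $X\equiv0$ respectively.

So if three rows hold and $X\ne\pm1$, one of them is $\frac\pi5$ or $\frac{2\pi}5$, and the other two are among $\frac\pi{10},\frac{3\pi}{10},\frac\pi2$. The table is symmetric under $X\mapsto-X$, so we may assume the row $\frac{2\pi}5$ holds. Then $U=(5X+3)/(X-1)$ is a square, and $X=(U+3)/(U-5)$. Up to square factors, $\Phi_{\pi/2}$, $\Phi_{\pi/10}$ and $\Phi_{3\pi/10}$ become
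\begin{equation}\label{fs}
f_0=U^2+10U+5,\qquad f_1=-U^2+10U-5,\qquad f_3=U^2+30U-95 .
\end{equation}
By Proposition~\ref{genus5} below, $U$ is 1 or 9, that is, $X$ is $-1$ or $3$. Thus three rows hold only for $X=\pm1,\pm3$.

\subsection{Adjacent angles}
Suppose $V_N(h)$ contains a triple. If its triangle is right-angled or isosceles, the space is superrectangular. Comparing \eqref{six} with the three preceding subsections gives $h=-3$, $X=\pm1$ or $h=7$, for $N=8,10,12$ respectively. For these parameters part (1) gives exactly six angles.

Otherwise, inverting the Gram matrix of the triple gives $h=\frac12\sum_{i\ne j}t_it_j'$. The possible triangles, with angles in units of $\pi/N$, and their parameters are:
\[
\begin{array}{|c|c|cc|ccc|}
\hline
N&8&\multicolumn{2}{c|}{10}&\multicolumn{3}{c|}{12}\\ \hline
\text{triangle}&(1,2,5)&(1,2,7)&(1,3,6)&(1,4,7)&(1,2,9),(2,3,7)&(1,3,8),(3,4,5)\\
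\text{parameter}&h=5&X=-3&X=3&h=-9&h=-5&h=3\\ \hline
\end{array}
\]
In each case part (1) gives exactly six angles. The mirror image of the triple is a different triple, because the triangle is scalene and has no right angle.

For $N=12$ and $h=3,-5$ we have $\Phi_{\pi/12}=0$. So the angle $\frac\pi{12}$ is its own mirror image, the two triples overlap, and the exact type is $\ty4$. In the other four cases no angle is its own mirror image. A quadruple would carry all six angles and be preserved by the mirror, which would then fix one of them. So the two triples are disjoint, and the exact type is $2\ty3$. This proves parts (2) and (3).\qed

\section{Rational points on three curves}\label{points}

\begin{proposition}\label{genus5}
Let $U$ be the square of a rational number, and let $f_0,f_1,f_3$ be as in \eqref{fs}.
\begin{enumerate}
\item[(i)] $f_0$ and $f_3$ are not both squares.
\item[(ii)] If $f_0$ and $f_1$ are squares, then $U=1$.
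\item[(iii)] If $f_1$ and $f_3$ are squares, then $U=9$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=\sqrt5$, $F=\Q(r)$, $\epsilon=(1+r)/2$ and $\varpi=16-7r$. The field $F$ has class number one and fundamental unit $\epsilon$, and 2 and 3 are inert in it. The prime $\varpi$ is totally positive of norm 11. We use complete 2-descent and the formal group as in \cite[Chapters IV, VII, X]{Silverman}. In case (i) we suppose that both values are squares.

\emph{Step 1: congruences.} At the prime 3, $U$ is non-integral or congruent to 0 or 1. These three possibilities prevent $f_1$, $f_0$, $f_3$ respectively from being a square. So $U$ is non-integral at 3 in case (i), $U\equiv1\pmod3$ in case (ii), and $U\equiv0\pmod3$ in case (iii).

At the prime 2, if $4\mid U$ then neither $f_0$ nor $f_1$ is a square. If $U$ is non-integral then $f_1$ is not a square. So $U\equiv1\pmod8$, except that $U$ may be non-integral in case (i).

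\emph{Step 2: squares in $F$.} The elements
\[
\xi_0=U+5+2r,\qquad\xi_1=5+2r-U,\qquad\xi_3=U+15+8r
\]
have norms $f_0,-f_1,f_3$. We claim that $\xi_0$, $2\epsilon\xi_1$, $\xi_3$ are squares in $F$ whenever $f_0,f_1,f_3$ respectively is a square.

By Hilbert's Theorem 90, each of $\xi_0,\epsilon\xi_1,\xi_3$ is then a square times a squarefree integer $c$ prime to 5. They are positive for $r>0$, so $c>0$. No odd prime divides $c$, because $U$ has a square denominator and $\xi_j$ differs from its conjugate by $4r$ or $16r$.

It remains to find the valuations at 2. They are even if $U$ is non-integral. If $U\equiv1\pmod8$, then $v(\xi_0)=2$ and $v(\xi_1)=1$. Also $\xi_3=8(k+r)$ with $k\in\Z_2$, and $k$ is odd because $k^2-5$ is a square. So $v(\xi_3)=4$, and the claim follows.

Hence $U$ gives an $F$-point on the elliptic curve $E:y^2=x(x-a)(x-b)$ specified below.
\[
\renewcommand{\arraystretch}{1.3}
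\begin{array}{|c|c|c|c|c|c|}
\hline
&x&a&b&a-b&x(x-a)(x-b)\\ \hline
\text{(i)}&\xi_0/4&r&-r\epsilon^2&5\epsilon&f_0\xi_3/64\\
\text{(ii)}&\xi_1&4r&2r\epsilon^3&-10&f_1\xi_0\\
\text{(iii)}&\xi_1/(2\epsilon^3)&5&r\varpi&8r\epsilon^{-3}&f_3\xi_1/(2\epsilon^3)^3\\ \hline
\end{array}
\]

\emph{Step 3: ranks.} The map $(x,x-a,x-b)$ embeds $E(F)/2E(F)$ in the group of triples of square classes with trivial product. The three coordinates have even valuation away from $ab$, $a(a-b)$ and $b(a-b)$ respectively. In each real embedding, the coordinate belonging to the least of the roots $0,a,b$ is positive.

Over the completion $F_r$ at the prime $r$, the group $E(F_r)/2E(F_r)$ has order 4. In each case the images of the four 2-torsion points have different patterns of valuations at $r$ modulo 2, so they fill this group. Therefore the subgroup $\Sigma$ of the image formed by the triples that are squares in $F_r$ has order $2^{\operatorname{rank}E(F)}$. Since $2$ and $\epsilon$ are non-residues modulo $r$, the coordinates of elements of $\Sigma$ lie in the group generated by $-1$, $2\epsilon$ and $\varpi$.

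(i) All coordinates are $\pm1$. The third is positive for $r>0$, and the second for $r<0$. So $\Sigma$ is trivial and the rank is 0.

(ii) By the sign conditions, the first coordinate is $1$ or $2\epsilon$, and the second is $1$ or $-2\epsilon$. We show that $(1,-2\epsilon,-2\epsilon)$ does not occur, working at 2. If $x$ is a square and $x-4r$ has odd valuation, then $x=4x_1$ with $x_1\equiv1\pmod2$. As $x_1$ is a square, $x_1\equiv1\pmod4$. Then $(x-b)/2\equiv-1\pmod4$, so $\epsilon$ would be a square modulo 4. But $\epsilon$ has order 6 modulo 4, while squares of units have order dividing 3. So the rank is at most 1.

(iii) By the sign conditions, the first coordinate is $1$ or $\varpi$, and the second is $1$ or $-2\epsilon$. Modulo $\varpi$ we have $r\equiv7$, so $-2\epsilon\equiv3$ is a residue modulo 11. If the first coordinate were $\varpi$, then $x-5\equiv6$ would be a non-residue. So the first coordinate is 1, and the rank is at most 1.

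\emph{Step 4: the prime 3.} In each case $E$ has good reduction at 3, and the kernel of reduction is torsion-free. In case (i) our point is a non-zero element of this kernel, which contradicts rank 0.

In case (ii) let $P_0=(2\epsilon^3,4\epsilon)$, which has $U$-coordinate $U_0=1$, and put $P_1=P_0+(a,0)$. In case (iii) let $P_0=(\epsilon^{-6},8\epsilon^{-6})$, which has $U_0=9$, and put $P_1=2P_0+(a,0)$. In that case $x(2P_0)=(49+12r)/4$. Translation by $(a,0)$ sends $x$ to $a+a(a-b)/(x-a)$, so the $U$-coordinate $U_1$ of $P_1$ satisfies
\[
\text{(ii)}\quad\frac{U_1-U_0}3=-32-14r,\qquad\qquad\text{(iii)}\quad\frac{U_1-U_0}3=-56\,\frac{7+5r}{29+12r}.
\]
In both cases this is integral at 3, and its reduction lies in $\F_9\setminus\F_3$.

Let $P$ be the point attached to $U$. By Step 1, $U\equiv U_1\equiv U_0\pmod3$. Changing the signs of $P$ and $P_1$ if necessary, both reduce to the same point as $P_0$. Since $y(P_0)$ is a unit at 3, integrating the invariant differential $dU/y$ gives
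\[
\log(P-P_0)=\frac{U-U_0}{y(P_0)}\,(1+O(3)),\qquad\log(P_1-P_0)=\frac{U_1-U_0}{y(P_0)}\,(1+O(3)).
\]
The rank is at most 1, so the ratio of these logarithms is rational. If the rational number $U-U_0$ were non-zero, $(U_1-U_0)/3$ would therefore reduce into $\F_3$. It does not, so $U=U_0$.
\end{proof}

\end{document}
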